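# A Finiteness Theorem for "Strange" Hypergeometric Identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $p$, the closed-form evaluations of ${}_pF_{p-1}$ that are certified by a WZ-pair, at any argument and along any arithmetic progression of the parameters, are shown to come from finitely many algebraic families of identities.

## 1. Introduction

A hypergeometric series can seldom be summed in closed form. The classical exceptions are named after Gauss, Kummer, Dixon, Watson, Whipple and Dougall, and each has several free parameters. Gosper found others, such as
$${}_2F_1\left(-n,\tfrac12;2n+\tfrac52;\tfrac14\right)=\frac{\sqrt\pi\,\Gamma(2n+\frac52)}{3\cdot4^n\,\Gamma(n+\frac32)^2},$$
in which the parameters move along a line $x_0+nv$ with an integer direction $v$. Since the work of Gessel and Stanton [GS] these have been called *strange evaluations*.

Rational function certification [WZ] makes proving such a formula routine, and it has also become a way of finding them (e.g., [Ge, AZ, Au, HM]). For ${}_2F_1$, Ebisu [E] and Beukers and Forsgård [BF] compute the evaluations that belong to a *given* direction, and Iwasaki [I] obtains necessary conditions on direction and argument. But there are infinitely many directions. Do they keep producing new evaluations, or is there, for series of a given size, a finite and complete "hypergeometric database" (cf. [PWZ, Ch. 3])? To our knowledge this has been open even for ${}_2F_1$.

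We prove that the database is finite, for every ${}_pF_{p-1}$ and uniformly in the argument. A WZ-pair in a complicated direction always comes from WZ-tuples with more free parameters and of bounded complexity.

As in [WZ], we compute modulo telescoping terms, predict the denominators, and bound the degrees in advance. The degree of a single hypergeometric solution is governed by the Fuchs relation of Petkovšek [P] and van Hoeij [vH], whose number of terms grows with $v$. The new step is to average that relation over the integer translates of the line, which removes the dependence on $v$. The conclusion is analogous to the toric Bertini theorems of [Z, FMZ], which we do not use. Lemma 1 below is an explicit instance of the familiar pole structure of holonomic difference systems [LS], and Lemma 2 is a formal saddle point calculation.

The proof gives no numerical value for the bound. Confluent series are not treated.

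## 2. Hypergeometric identities along a lattice

Fix $p\ge2$ and $z\in\mathbb C^*$. For $x=(a_1,\dots,a_p,b_1,\dots,b_p)$ put
$$T(x,k)=z^k\prod_i\frac{\Gamma(a_i+k)}{\Gamma(b_i+k)},\qquad A(k)=\prod_i(k+a_i),\qquad B(k)=\prod_i(k+b_i-1).$$
The summand of ${}_pF_{p-1}$ is the case $b_p=1$. Only ratios of shifts of $T$ will matter. For a polynomial $g(k)$,
$$\Delta_k(gBT)=(\mathcal Dg)T,\qquad \mathcal Dg=zA(k)g(k+1)-B(k)g(k).$$
Let $V(x)$ be the space of polynomials in $k$ modulo the image of $\mathcal D$.

A *step* $x\to x'$ raises one $a_i$ by $1$ or lowers one $b_i$ by $1$. It multiplies $T$ by $k+a_i$, resp. $k+b_i-1$. This multiplication induces a map $V(x')\to V(x)$, because
$$(k+a_i)\mathcal D_{x'}g=\mathcal D_x((k+a_i)g),\quad\text{resp.}\quad (k+b_i-1)\mathcal D_{x'}g=\mathcal D_x((k+b_i-2)g).$$
By the snake lemma the map is bijective if $B(-a_i)\ne0$, resp. $A(1-b_i)\neq0$. So a step is invertible unless it takes one of the forms $\ell_{ij}=a_i-b_j+1$ from $0$ to $1$. For generic $x$, composing steps and their inverses gives isomorphisms
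$$M_w(x):V(x)\to V(x+w),\qquad M_{w+w'}(x)=M_w(x+w')M_{w'}(x)\qquad(w,w'\in\mathbb Z^{2p}).$$

A *slice* is a triple $(z,x_0,\Lambda)$, where $\Lambda\subset\mathbb Z^{2p}$ is a nonzero lattice. It is a *line* if $\Lambda=\mathbb Zv$. We write $X=x_0+\mathbb C\Lambda$, and $V(X)$ for the above space over the field $\mathbb C(X)$.

Sort the parameters, as functions on $X$, into classes modulo $\mathbb Z$. All members of a class that are at least as large as a given member can be raised by $1$ through invertible steps and their inverses: go from the top down, and raise an $a$ before an equal $b$. This works over the local ring of $\mathbb C^{2p}$ along $X$. Hence $M_w$ restricts to $X$ for $w\in\Lambda$, and $\Lambda$ acts on $V(X)$ by
$$(\sigma_wf)(x)=M_w(x)^{-1}f(x+w).$$

The same moves let us close the gaps within each class and translate whole classes. We thereby reach an *equivalent* slice on which $|\operatorname{Re}x_0|$ is bounded by a constant depending only on $p$. When $z=1$ we also arrange that
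$$\ell_0=\sum a_i-\sum b_i+p$$
is not a constant integer $\le0$, by translating a class with unequal numbers of $a$'s and $b$'s. (If there is no such class then $T$ is a rational function of $k$; we exclude this case when $z=1$.) We call the resulting slices *reduced*.

Put $r=p$ if $z\ne1$, and $r=p-1$ if $z=1$. Then $\mathcal Dk^j$ has degree $r+j$, with leading coefficient $z-1$, resp. $\ell_0+j$. So on a reduced slice $1,k,\dots,k^{r-1}$ is a basis of $V(X)$.

**Definition.** An *identity* on a slice is a nonzero $f\in V(X)$ such that $\sigma_wf\in\mathbb C(X)f$ for all $w\in\Lambda$.

The multipliers are the ratios $h(x+w)/h(x)$ of a hypergeometric term $h$, the "right side." The quotient $F=fT/h$ satisfies
$$F(x+w,k)-F(x,k)=\Delta_k(R_wF)\qquad(w\in\Lambda)$$
with rational certificates $R_w$. Thus an identity gives a WZ-tuple, and on a line it gives a WZ-pair. Conversely, if no $a_i-b_j$ is a constant integer on $X$, then by Gosper's lemma [PWZ, Ch. 5] every summable polynomial multiple of $T$ has the form $(\mathcal Dg)T$, so all certificates are accounted for.

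## 3. The finiteness theorem

**Theorem 1.** *For each $p$ there is a constant $C$ with the following properties. Let $(z,x_0,\mathbb Zv)$ be a reduced line.*

(i) *If $f$ is an identity on it, then there are a lattice $\Lambda$, generated by vectors of length $\le C$ and with $v\in\mathbb Q\Lambda$, and identities $f_1,\dots,f_e$ on $(z,x_0,\Lambda)$, polynomial of degree $\le C$ in $x$, whose restrictions to the line are linearly independent and have $f$ in their span.*

(ii) *If $V$ has an invariant subspace of dimension $j$ on the line, then for some such $\Lambda$ it has one on $(z,x_0,\Lambda)$, with Plücker coordinates of degree $\le C$.*

**Corollary A.** *For each $p$ there are finitely many algebraic families of identities such that every identity on a line is, after passing to an equivalent line and a subprogression, a sum of at most $p$ specializations of their members.*

*Proof.* Only finitely many $\Lambda$ occur. For each of them, and separately for $z=1$ and $z\ne1$, the identities of degree $\le C$ are cut out by polynomial equations in $z$, $x_0$ and the coefficients of $f$. Write $f=\sum c_if_i$ on the line, and let $Nv\in\Lambda$. By independence, every nonzero $c_if_i$ has the same multiplier under $\sigma_{Nv}$ as $f$. So $fT/h$ is a linear combination, with constant coefficients, of the restrictions of the $f_iT/h_i$. ∎

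Call a slice *exceptional* if $V(X)$ has a proper nonzero invariant subspace. The vector $\mathbf 1=(1,\dots,1)$ only translates $k$, so we count ranks and directions modulo $\mathbf 1$. An exceptional line is *sporadic* if it lies in no exceptional slice of rank at least $2$. Part (ii) gives the following at once.

**Corollary B.** *For each $p$ the sporadic lines have only finitely many directions. Up to equivalence they lie in finitely many algebraic families.*

## 4. Poles, degrees and exponents

From now on we multiply $T$ by $\prod_i\Gamma(b_i-a_i)$. This changes each $M_w$ by a scalar and does not affect invariant subspaces. The *walls* are the forms $\ell_{ij}$, together with $\ell_0$ if $z=1$. The linear part of $\ell$ is written $\dot\ell$. In this section $c$ and $C$ are constants depending only on $p$.

**Lemma 1.** (W) *The entries of $M_w$ have a common denominator that is a product of factors $(\ell-j)^c$, one for each wall $\ell$ and each integer $j$ such that exactly one of $j$ and $j+\dot\ell(w)$ is positive.*

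(D) *There are integers $d_i$ such that $\deg(M_w)_{ij}\le d_i-d_j$ for all $w$.*

*Proof.* Let $\mathsf C$ be the matrix of multiplication by $k$ modulo $zA-B$. The matrix of a step is $\mathsf C+a_i$ or $\mathsf C+b_i-1$, divided by $-\ell_{ii}$. The determinants of these numerators are nonzero constant multiples of $\prod_j\ell_{ij}$ and $\prod_j\ell_{ji}$, divided by $\ell_0$ if $z=1$.

So a step and its inverse have poles only where a wall passes from $0$ to $1$. To bound the pole of $M_w$ along $\ell=j$, order the moves so that those increasing $\ell$ come first if $j>0$, and last if $j\le0$. The passage between $0$ and $1$ then occurs once if the endpoints are on opposite sides, and never otherwise. This proves (W).

The $(i,j)$ entry of a step has degree at most $j-i$, and its determinant has degree $0$. Such matrices form a group, which proves (D). ∎

**Lemma 2.** (E) *On a reduced line $x_0+tv$, the space $V$ has a basis over the field of Puiseux series in $1/t$, related to the standard basis by matrices that are $O(t^C)$ in both directions, in which $\sigma=\sigma_v$ is block diagonal with blocks*
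$$\mu\bigl(1+\Theta/t+o(1/t)\bigr).$$
*Here $\mu\in\mathbb C^*$, and $\Theta$ is a constant matrix whose eigenvalues have real parts in $[-C,C]$.*

The point is that $C$ does not depend on $v$ or $z$.

*Proof.* Put $\epsilon=1/t$ and $\kappa=\epsilon k$. Write the $2p$ parameters as $\gamma_i+u_it$, with signs $e_i=1$ for the $a$'s and $e_i=-1$ for the $b$'s. A *cluster* is the set of parameters with a given slope $u$. Let
$$\psi(\kappa)=z\prod_i(\kappa+u_i)^{e_i},\qquad S(\kappa)=z\prod_{e_i=1}(\kappa+u_i)-\prod_{e_i=-1}(\kappa+u_i).$$
Replace $\mathcal D$ by $\epsilon^p\mathcal D$, so that modulo $\epsilon$ it is multiplication by $S$.

*The blocks at the roots of $S$.* Suppose $S\neq0$, and let $\kappa_0$ be a root. Put $y=\kappa-\kappa_0$, $\mathcal B=\mathbb C[[y,\epsilon]]$ and $V_{\kappa_0}=\mathcal B/\mathcal D\mathcal B$. This is free over $\mathbb C[[\epsilon]]$ on the $y^j$ with $j$ less than the multiplicity of $\kappa_0$.

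We may assume $\kappa_0=0$. If $-\kappa_0$ is a slope, substitute $k+\kappa_0t$ for $k$. This adds $\kappa_0$ to every slope and multiplies $T$ by an exponential in $t$. Otherwise $\psi(\kappa_0)=1$ and $\epsilon^pB$ is a unit of $\mathcal B$. The shift $K$ in $k$ then acts trivially on $V_{\kappa_0}$, and acts unipotently on $\mathcal BT$ modulo each power of the maximal ideal. So we may replace $\sigma$ by $\sigma K^{\kappa_0}$, defined by the binomial series. The coefficients in the expansion of $\sigma K^\lambda$ are polynomials in $\lambda$. Computing them for integer $\lambda$ and putting $\lambda=\kappa_0$, we again obtain, up to a constant, the expansion for the slopes $u_i+\kappa_0$.

For $u\ne0$,
$$\frac{\Gamma(k+\gamma+ut+u)}{\Gamma(k+\gamma+ut)}=(ut)^u(1+y/u)^u\Bigl(1+\bigl(\gamma+\tfrac{u-1}2\bigr)\epsilon+O(\epsilon y,\epsilon^2)\Bigr).$$
Hence $\sigma$ substitutes $(y,\epsilon)/(1+\epsilon)$ for $(y,\epsilon)$ and multiplies by the unit
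$$\mu R(y)\bigl(1+\alpha\epsilon+O(\epsilon y,\epsilon^2)\bigr),\qquad R(y)=\prod_{u_i\ne0}(1+y/u_i)^{e_iu_i}.$$
The powers of $t$ and the terms $u_i/2$ have cancelled against those from $\prod\Gamma(b_i-a_i)$, so $|\operatorname{Re}\alpha|\le C$.

Let the cluster of slope $0$ contain $m_a$ of the $a$'s and $m_b$ of the $b$'s, and put $m=\min(m_a,m_b)$. Let $\nu$ be the order of vanishing of $\psi-1$ at $0$, with $\nu=0$ if $\psi(0)\neq1$. The multiplicity of the root is $m+\nu$. Give $\epsilon$ weight $1$ and $y$ weight $1/(\nu+1)$. In each case below the initial form $\mathcal D_0$ of $\mathcal D$ is injective, so its cokernel is the graded module of $V_{\kappa_0}$, and $\sigma=\mu(1+\epsilon\Theta+\text{higher weight})$.

(a) Let $\nu=0$. Then
$$\mathcal D_0g=\epsilon^m\bigl(c_aA_0(k)g(k+1)-c_bB_0(k)g(k)\bigr),$$
where $A_0,B_0$ are the factors of $A,B$ that belong to the cluster. Here $c_a\ne c_b$, with $c_a=0$ if $m_a>m$ and $c_b=0$ if $m_b>m$. In the basis $k^j$ we have $\Theta=\alpha+(m_b-m_a)k$. If $m_a\ne m_b$, the cokernel of $\mathcal D_0$ is the quotient by $A_0$ or by $B_0$, whose roots have bounded real parts.

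(b) Let $\nu\ge1$, so that $m_a=m_b$. Write $\psi=1+c_0y^\nu+\cdots$, and let $\gamma$ be the sum of $e_i\gamma_i$ over the cluster. Up to a constant,
$$\mathcal D_0g=\epsilon y^mg'+\epsilon(\gamma+m)y^{m-1}g+c_0y^{m+\nu}g.$$
Thus $c_0y^{j+\nu+1}\equiv-\epsilon(j+1+\gamma)y^j$ for $j\ge m-1$. Since $d\log R=-y\,d\log\psi$,
$$\Theta y^j=(\alpha-j)y^j-\frac{\nu}{\nu+1}\,\frac{c_0y^{j+\nu+1}}{\epsilon}.$$
This is triangular. Its diagonal entries are $\alpha-j$ for $j<m-1$, and $\alpha-j+\frac\nu{\nu+1}(j+1+\gamma)$ for $j\ge m-1$.

Multiplying each basis monomial by the power of $t$ that gives it weight $0$, we obtain a block of the required form. The natural map $V\to\bigoplus V_{\kappa_0}[1/\epsilon]$ commutes with $\sigma$. This is clear for generic $x_0$, where all steps are invertible, and it is an identity between series whose coefficients are regular in $x_0$. If $\deg S=r$, then in the basis $\kappa^j$ the map reduces modulo $\epsilon$ to the Chinese remainder isomorphism, and we are done. This covers all $z\ne1$.

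*The block at infinity.* Let $z=1$ and $\deg S=p-1-\nu$ with $\nu\ge1$. Then $\ell_0$ is constant on the line and $\psi=1+c_0\kappa^{-\nu-1}+\cdots$. Give $\kappa$ weight $-1/\nu$, complete $\mathbb C[\kappa^{\pm1},\epsilon^{\pm1}]$ by weight, and let $V_\infty$ be the cokernel of $\mathcal D$ on it. Now
$$\mathcal D_0\kappa^j=\epsilon(\ell_0+j)\kappa^{p-1+j}+c_0\kappa^{p-1-\nu+j}\qquad(j\in\mathbb Z).$$
As $\ell_0+j\ne0$ for $j\ge0$, the $\kappa^i$ with $p-1-\nu\le i\le p-2$ form a basis. The multiplier of $\sigma$ is $\mu(1-\frac{\nu+1}\nu c_0\kappa^{-\nu}+\alpha\epsilon+\cdots)$, with $|\operatorname{Re}\alpha|\le C$. So $\Theta$ is diagonal, with entries $\alpha-i+\frac{\nu+1}\nu(\ell_0+i+1-p)$.

The map $V\to V_\infty$ commutes with $\sigma$ as before. Use the basis $\kappa^j$ $(j<\deg S)$, $S\kappa^j$ $(j<\nu)$ of $V$. The second group is a basis of $V_\infty$ and maps into $\epsilon\bigoplus V_{\kappa_0}$. The first group is a basis of $\bigoplus V_{\kappa_0}$, and in $V_\infty$ its coordinates with respect to the second group have positive weight. So the total map is unimodular in these bases.

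*The case $S=0$.* Here $z=1$, and the cluster of slope $u$ has equally many $a$'s and $b$'s, say $m_u$ of each. Let $\gamma_u$ be the sum of $e_i\gamma_i$ over it. The factor $\prod\Gamma(b_i-a_i)$ contributes a scalar of the required form, so we omit it. Suppose first that $x_0$ is generic. Put $\mathcal D'=\mathcal D/\epsilon$ and $\Pi_0=\prod_u(\kappa+u)^{m_u}$. Then
$$\mathcal D'g\equiv(\Pi_0g)'+\sum_u\frac{\gamma_u}{\kappa+u}\Pi_0g\pmod\epsilon.\tag1$$
The lattice $\mathcal L=\mathbb C[[\epsilon]][\kappa]/\operatorname{im}\mathcal D'$ is free on the $\kappa^j$ with $j<r$. It maps onto the sum of the modules $\mathcal B/\mathcal D'\mathcal B$ at the points $-u$. For these, calculation (b) applies with $c_0=0$ and with $y$ of weight $\frac12$. The basis is $y^j$ $(j<m_u-1)$, and $\Theta y^j=(\alpha-j)y^j$.

Let $f$ lie in the kernel, so that $f=\mathcal D'g_u$ at each $-u$. Let $\Pi\in\mathbb C[[\epsilon]][\kappa]$ be monic, with all its roots reducing to such points. By Weierstrass division there is a polynomial $g$ congruent to every $g_u$ modulo $\Pi(\kappa)\Pi(\kappa-\epsilon)$. Then $\Pi$ divides $f-\mathcal D'g$. So we may suppose that $\Pi_0$ divides $f$, and that $f(t+1,k)T(x+v,k)/T(x,k)$ is a polynomial in $k$. Expanding this polynomial and using (1) with $\Pi_0g=\kappa f$, we get
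$$\sigma f\equiv f+\epsilon\Bigl(\sum_u\frac{u\gamma_u}{\kappa+u}f-\kappa f'\Bigr)\equiv f+\epsilon\Bigl(1+\sum_u\gamma_u\Bigr)f\pmod{\epsilon^2\mathcal L}.$$
Rescaling the kernel by a bounded power of $t$ makes the off-diagonal block $o(\epsilon)$.

We now have a $\mathbb C[[\epsilon^{1/2}]]$-lattice, lying between the extensions of $t^{-C}\mathcal L$ and $t^C\mathcal L$, on which $\sigma=1+\epsilon\Theta+o(\epsilon)$. The eigenvalues of $\Theta$ are prescribed affine functions of $x_0$ with bounded real coefficients. These are closed conditions on $x_0$ and the lattice, and the lattices in question form a projective variety. So such a lattice exists for every $x_0$. ∎

Properties (W), (D) and (E) pass to exterior powers, with other constants. From now on $M$ denotes any exterior power of our system, and $r$ denotes its rank.

## 5. Averaging the degree

Let $x(t)=x_0+tv$ be a reduced line. Let $P(t)$ be a polynomial vector with coprime entries such that
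$$M_v(x(t))P(t)=\rho(t)P(t+1),\qquad\rho\in\mathbb C(t)^*.\tag2$$
Write (2) in the basis of (E) and compare leading terms. We find $\rho=\text{const}\cdot(1+\beta/t+\cdots)$, and $-(\beta+\deg P)$ differs by a bounded amount from an eigenvalue of some $\Theta$. Thus
$$\sum_\zeta\operatorname{ord}_\zeta\rho=0,\qquad\beta=-\sum_\zeta\zeta\operatorname{ord}_\zeta\rho,\qquad\deg P+\operatorname{Re}\beta=O(1).\tag3$$

Let $\Lambda\ni v$ be a lattice with a fixed basis, such that every wall with $\dot\ell(v)=0$ has $\dot\ell(\Lambda)=0$. For real $\tau$ let $w(\tau)=\lfloor\tau v\rfloor\in\Lambda$, the integer part being taken coordinatewise in this basis. For $w\in\Lambda$ the vector
$$Q_w(t)=M_w(x(t))P(t)$$
spans a $\sigma_v$-invariant subspace on the translated line $x(t)+w$. Let $d(\tau)$ be the degree of the polynomial vector with coprime entries that is proportional to $Q_{w(\tau)}$.

**Lemma 3.** *$\int_0^1d(\tau)\,d\tau$ is bounded in terms of $p$ and the basis of $\Lambda$ alone.*

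*Proof.* By (W), no factor in the denominator of $M_w^{\pm1}$ is constant on the line. So (D) gives $\deg Q_w=\deg P+O(1)$, and
$$d(\tau)=\deg P-\sum_{\zeta\in\mathbb C}\operatorname{ord}_\zeta Q_{w(\tau)}+O(1).\tag4$$
Choose $\eta:\mathbb C\to\mathbb Z$ with $\eta(\zeta+1)-\eta(\zeta)=\operatorname{ord}_\zeta\rho$, and for real $s$ put
$$G_\zeta(s)=\eta(\zeta)+\operatorname{ord}_\zeta Q_{w(s-\operatorname{Re}\zeta)}.$$
Since $Q_{w+v}(t)=\rho(t)Q_w(t+1)$, the function $G_\zeta$ depends only on $\zeta$ modulo $\mathbb Z$. Also $G_\zeta(\operatorname{Re}\zeta+j)=\eta(\zeta+j)$ for $j\in\mathbb Z$.

For each wall,
$$\operatorname{Re}\ell\bigl(x(\zeta)+w(s-\operatorname{Re}\zeta)\bigr)=s\dot\ell(v)+O(1).$$
By (W), $|G_\zeta(s)-G_\zeta(s')|$ is at most $c$ times the number of walls whose values at the two corresponding points are integers, exactly one of them positive. Hence $G_\zeta$ is constant near $+\infty$ and near $-\infty$. Let $H_\zeta$ equal $G_\zeta(+\infty)$ for $s\ge0$ and $G_\zeta(-\infty)$ for $s<0$. Then
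$$\int_{\mathbb R}|G_\zeta-H_\zeta|\,ds=\sum_\ell O\bigl(1/|\dot\ell(v)|\bigr),$$
where the sum is over the walls with $\dot\ell(v)\ne0$ and $\ell(x(\zeta))\in\mathbb Z$. A given wall occurs for exactly $|\dot\ell(v)|$ classes $\zeta$. Therefore
$$\sum_{\zeta\in\mathbb C/\mathbb Z}\int_{\mathbb R}|G_\zeta-H_\zeta|\,ds=O(1).\tag5$$

Put $s_j=\operatorname{Re}\zeta+j$. Then
$$\operatorname{ord}_{\zeta+j}Q_{w(\tau)}=G_\zeta(s_j+\tau)-G_\zeta(s_j),\qquad\operatorname{ord}_{\zeta+j}\rho=G_\zeta(s_{j+1})-G_\zeta(s_j).$$
Summation by parts gives
$$\sum_j\int_0^1\operatorname{ord}_{\zeta+j}Q_{w(\tau)}\,d\tau-\sum_js_{j+1}\operatorname{ord}_{\zeta+j}\rho=\int_{\mathbb R}(G_\zeta-H_\zeta)\,ds.$$
Add these equations over the classes $\zeta$. By (3) and (5), the mean value of $\sum_\zeta\operatorname{ord}_\zeta Q_{w(\tau)}$ is $-\operatorname{Re}\beta+O(1)$. By (4) and (3), the mean value of $d$ is $\deg P+\operatorname{Re}\beta+O(1)=O(1)$. ∎

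## 6. Proof of the theorem

Suppose that the theorem fails. Then for one exterior power there are counterexamples $(z_n,x_{0,n},v_n,P_n)$ to arbitrarily large values of $C$, with $P_n$ as in (2). In case (i), $P_n$ represents $f$. In case (ii), it is the Plücker vector of the subspace.

Pass to a subsequence on which $z_n=1$ always or never, and on which all $v_n$ lie in a saturated lattice $\Lambda\cong\mathbb Z^q$ of least possible rank. Every proper subspace of $\mathbb Q\Lambda$ then contains only finitely many $v_n$. So we may assume that Lemma 3 applies and that the last coordinate of $v_n$ is nonzero. By Lemma 3 there is a $D$ such that, for each $n$, we have $d(\tau)\le D$ for at least half of the $\tau\in[0,1]$. Call these $\tau$ *good*.

*Step 1: an algebraic substitute for invariance.* Let $\mathbb K$ be an algebraically closed field containing $\mathbb C$, take $z,x_0$ over $\mathbb K$, and let $y_1,\dots,y_q$ be the coordinates on $X=x_0+\mathbb K\Lambda$. Let $u\in\mathbb K^q$ have $u_q=1$, and $\dot\ell(u)\neq0$ for every wall that is not constant on $X$. Put
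$$t=y_q,\qquad\xi_i=y_i-u_it\ \ (i<q),\qquad\epsilon=1/t,\qquad\mathcal R=\mathbb K[[\epsilon,\epsilon\xi_1,\dots,\epsilon\xi_{q-1}]].$$
The lines in direction $u$ are given by $\xi=\text{const}$.

Rescale the $i$th coordinate of our vectors by $t^{-d_i}$. By (W) and (D), the $\sigma_w$ $(w\in\Lambda)$ then act on $\mathcal R^r$, and hence on its finite-dimensional quotients by powers of the maximal ideal. Let $\nabla_w$ be the logarithm of the unipotent part of $\sigma_w$ on these quotients. These operators are additive in $w$ and commute with all $\sigma_{w'}$. Translation by $w$ acts unipotently on the quotients of $\mathcal R$, with logarithm $\partial_w$, so $\nabla_w$ satisfies the Leibniz rule. Therefore
$$\nabla:=\sum_iu_i\nabla_{e_i}=\partial_t+\Omega,$$
where $e_i$ is the basis of $\Lambda$ and $\Omega$ is a matrix over $\mathcal R$.

Call a nonzero vector $P(t)$ on a line $\xi=\text{const}$ *horizontal* if $P\wedge\nabla P=0$. For $\deg P\le D$ this is a system of polynomial equations in $\xi$ and the coefficients of $P$. If $\mathbb K=\mathbb C$ and $u$ is proportional to $v\in\Lambda$, then $\sigma_v$ preserves each of these lines, and on each finite-dimensional quotient $\nabla$ is a polynomial in $\sigma_v$. So the vectors $Q_w$ of §5 are horizontal.

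Now let $\mathbb K$ be a nonprincipal ultrapower of $\mathbb C$. Let $z,x_0,u$ be the classes of $z_n$, $x_{0,n}$ and the normalized $v_n$. By Łoś's theorem, a first-order statement holds in $\mathbb K$ exactly when it holds for almost all $n$. In particular, each coefficient of $\Omega$ is the class of the corresponding coefficients of the $\Omega_n$.

*Step 2: the horizontal vectors on the generic line.* Put $\mathbb F=\mathbb K(\xi)$. For $\theta\in\overline{\mathbb F}((\epsilon))$ let $W_\theta$ be the $\overline{\mathbb F}(t)$-span of the $P\in\overline{\mathbb F}(t)^r$ with $\nabla P=\theta P$. It depends only on $\theta$ modulo logarithmic derivatives of rational functions. The spaces for different classes are independent, as one sees by applying $\nabla$ to a shortest relation. So only finitely many are nonzero.

These spaces are permuted by $\operatorname{Gal}(\overline{\mathbb F}/\mathbb F)$ and by every lift of a $\sigma_w$. Their common field of definition is therefore a finite extension of $\mathbb F$ whose branch locus is invariant under $\xi\mapsto\xi+\mathbb Z^{q-1}$. The branch locus must be empty. Affine space is simply connected, so the extension is trivial. Thus each $W_\theta$ is defined over $\mathbb F(t)=\mathbb K(X)$, and is stable under a sublattice $\Lambda'$ of finite index.

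*Step 3: splitting them.* Let $W\subset\mathbb K(X)^r$ be one of these spaces. Let $\mathcal A$ be the $\mathbb F$-algebra of endomorphisms of $W$ that commute with $\nabla$. Over $\overline{\mathbb F}$, in a basis with $\nabla P_i=\theta P_i$, these are the matrices independent of $t$. Hence $\mathcal A\otimes_{\mathbb F}\mathbb K(X)=\operatorname{End}W$.

Put $\mathcal L=\mathbb F[[\epsilon]]^r$, and let $\mathcal L_W$ be its intersection with the completion of $W$. For large $N$, $\mathcal A$ embeds $\Lambda'$-equivariantly in $\epsilon^{-N}\operatorname{End}\mathcal L_W/\epsilon^N\operatorname{End}\mathcal L_W$. This is a subquotient of $\epsilon^{-N}\operatorname{End}\mathcal L/\epsilon^N\operatorname{End}\mathcal L$. The latter is spanned over $\mathbb F$ by the image $U$ of $\epsilon^{-N}\operatorname{End}\mathcal R^r$, and $U$ is a finite-dimensional $\mathbb K$-linear representation of $\Lambda$. So $\operatorname{End}W$ is a subquotient of $U\otimes_{\mathbb K}\mathbb K(X)$.

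Suppose $w$ acts as $\lambda^w\exp(N_w)$ on a generalized eigenspace of $U$, with $N_w$ nilpotent and linear in $w$. For $\phi$ in that space, $\exp(-N_y)\phi$ is an eigenvector of every $\sigma_w$. Thus $U\otimes\mathbb K(X)$ is spanned over $\mathbb K(X)$ by common eigenvectors with constant eigenvalues. It is therefore semisimple, and $\operatorname{End}W$ is spanned in the same way.

The $\mathbb K$-span $\mathcal A_0$ of all such eigenvectors in $\operatorname{End}W$ is an algebra. Eigenvectors that are independent over $\mathbb K$ are independent over $\mathbb K(X)$, again by a shortest relation. So $\mathcal A_0\otimes\mathbb K(X)=\operatorname{End}W$, and $\mathcal A_0$ is a full matrix algebra over $\mathbb K$.

The Zariski closure of $\Lambda'$ in $\operatorname{Aut}\mathcal A_0$ is diagonalizable. After shrinking $\Lambda'$ by a finite index, it is a torus. Using matrix units for a maximal torus containing it, we obtain a basis of $W$ consisting of polynomial vectors $R_i$ with
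$$\sigma_wR_i=\lambda_i^w\rho_wR_i\qquad(w\in\Lambda').\tag6$$
Here $\rho_w\in\mathbb K(X)$, and the characters $\lambda_i$ generate a torsion-free group. We take one $\Lambda'$ that works for all the spaces $W$.

*Step 4: finding a general translate.* Consider the pairs $(\xi,P)$ with $P$ horizontal of degree $\le D$. Over $\overline{\mathbb F}$ every such $P$ lies in some $W$. By constructibility there is a nonzero $\varphi\in\mathbb K[\xi]$ with the following property. On each line with $\varphi(\xi)\ne0$, the $R_i$ remain independent, and every horizontal $P$ of degree $\le D$ lies in the span of the $R_i$ belonging to one $W$.

Represent $\varphi$ by nonzero polynomials $\varphi_n(y)$ of bounded degree, constant in the direction $v_n$. We claim that for large $n$ there is a good $\tau_n$ with
$$\varphi_n(w(\tau_n)-\tau_nv_n)\ne0.$$
If not, scale each $\varphi_n$ so that its largest coefficient has modulus $1$, and take a nonzero limit $\varphi_\infty$ along a subsequence where the claim fails. No nonzero integer linear form vanishes on infinitely many $v_n$. So by Weyl's criterion the points $w(\tau)-\tau v_n$, $0\le\tau\le1$, become equidistributed in $[-1,0]^q$. Then for every $\delta>0$ the set $|\varphi_\infty|\le\delta$ occupies at least half of this cube, which is impossible.

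Put $w_n=w(\tau_n)$. The vectors $Q_{w_n}$, scaled to have coprime polynomial entries, define a horizontal vector $P$ of degree $\le D$ over $\mathbb K$, on a line with $\varphi\ne0$. On that line, therefore,
$$P=\sum c_i(t)R_i,\tag7$$
with the $R_i$ belonging to a single $W$.

*Step 5: conclusion.* For (i), Łoś's theorem gives, for almost all $n$, identities $R_i$ of bounded degree on $(z_n,x_{0,n},\Lambda')$. They are independent on the translate of the $n$th line by $w_n$, and their span there contains $Q_{w_n}$. Divide each $R_i$ by the common factor of its entries. By (W), its multipliers then have zeros and poles only on hyperplanes $\ell=j$ that are transverse to the line.

The identities $\sigma_{w_n}R_i$ are independent on the original line, and their span contains $P_n$. Replace $w_n$ by its representative in a fixed transversal of $\Lambda/\Lambda'$. This changes each of them by a factor that is finite and nonzero at the generic point of the line. After clearing denominators we have identities $f_i$ of bounded degree, as required in (i). This is a contradiction for large $n$.

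For (ii), $P$ is decomposable, and so is $M_wP$. By (6) and (7), the vector $\sum c_i(t)\lambda_i^{-w}R_i(x+w)$ satisfies the Plücker relations for all $w\in\Lambda'$, where $x$ is the point of the line with parameter $t$. Fix $t_0$ at which the $c_i$ are finite and not all zero. Order the group generated by the $\lambda_i$, and let $\lambda$ be the largest $\lambda_i$ with $c_i(t_0)\neq0$. Each Plücker relation is a vanishing exponential polynomial in $w$. Its coefficient of $\lambda^{-2w}$ shows that
$$R=\sum_{\lambda_i=\lambda}c_i(t_0)R_i$$
is decomposable on all of $X$. By (6), $R$ is the Plücker vector of a $\Lambda'$-invariant subspace. By Łoś's theorem such a subspace, of bounded degree, exists for almost all $n$. This is again a contradiction. ∎

## 7. Evaluations that come without a certificate

Corollary B also applies to evaluations that were not obtained from a WZ-pair. Let $b_p=1$ on a line with $\dim V\ge2$. Assume that for large $n$ no lower parameter of $x_0+nv$ is an integer $\le0$. Assume also that the series terminates, or that $z\ne1$; for $|z|\ge1$ a nonterminating series is continued along a fixed path.

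**Proposition.** *If ${}_pF_{p-1}(x_0+nv;z)$ is a nonzero hypergeometric term in $n$, then the line is exceptional.*

*Proof.* Send $f$ to the sequence
$$\sum_{k\ge0}f(n,k)\,\frac{T(x_0+nv,k)}{T(x_0+nv,0)},$$
considered for large $n$. Since $B(0)=0$, this kills the image of $\mathcal D$. It carries $\sigma_v$ to the shift in $n$ times a rational factor, as one checks step by step. Its kernel is therefore invariant, and it is proper because it does not contain $1$. If the kernel is zero, then $1$ spans an invariant subspace. ∎

## 8. Example: infinitely many directions from one identity

For all integers $i>j>0$,
$${}_2F_1\left(1+in,\,2;\,2+jn;\,\frac ji\right)=\frac{i(1+jn)}{i-j}.$$
The direction and the argument both take infinitely many values, so Theorem 1 predicts a common source. With $t_k=(a)_kz^k/(c)_k$ we have
$$\Delta_k\bigl((k+c-1)t_k\bigr)=\bigl(z(k+a)-(k+c-1)\bigr)t_k.$$
Summing over $k\ge0$, for $|z|<1$, gives the elementary identity
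$$\sum_{k\ge0}\bigl((1-z)k+c-1-za\bigr)t_k=c-1,$$
in which $a$ and $c$ are both free. For $a=1+in$, $c=2+jn$ and $z=j/i$, the polynomial factor becomes $(1-z)(k+1)$, and we recover the formulas above. This is why the database has to contain identities with a polynomial factor $f$.

**Remark.** The sums in Corollary A are illustrated by the classical formula
$${}_2F_1\left(a,a+\tfrac12;\tfrac12;y^2\right)=\tfrac12(1+y)^{-2a}+\tfrac12(1-y)^{-2a}.$$
Its two terms merge into a single closed form along $a=a_0+Nn$ whenever $(1+y)/(1-y)$ is an $N$th root of unity.

## References

[AZ] M. Apagodu and D. Zeilberger, *Searching for strange hypergeometric identities by sheer brute force*, Integers **8** (2008), A36.

[Au] K. C. Au, *Discovering hypergeometric series with harmonic numbers via Wilf–Zeilberger seeds*, arXiv:2602.08721.

[BF] F. Beukers and J. Forsgård, *Γ-evaluations of hypergeometric series*, Ramanujan J. **58** (2022), 677–699.

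[E] A. Ebisu, *Special values of the hypergeometric series*, Mem. Amer. Math. Soc. **248** (2017), no. 1177.

[FMZ] C. Fuchs, V. Mantova and U. Zannier, *On fewnomials, integral points, and a toric version of Bertini's theorem*, J. Amer. Math. Soc. **31** (2018), 107–134.

[Ge] I. M. Gessel, *Finding identities with the WZ method*, J. Symbolic Comput. **20** (1995), 537–566.

[GS] I. M. Gessel and D. Stanton, *Strange evaluations of hypergeometric series*, SIAM J. Math. Anal. **13** (1982), 295–308.

[vH] M. van Hoeij, *Finite singularities and hypergeometric solutions of linear recurrence equations*, J. Pure Appl. Algebra **139** (1999), 109–131.

[HM] Q.-H. Hou and Y.-P. Mu, *A construction method for WZ seeds*, arXiv:2604.22377.

[I] K. Iwasaki, *Hypergeometric series with gamma product formula*, Indag. Math. **28** (2017), 463–493.

[LS] F. Loeser and C. Sabbah, *Équations aux différences finies et déterminants d'intégrales de fonctions multiformes*, Comment. Math. Helv. **66** (1991), 458–503.

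[P] M. Petkovšek, *Hypergeometric solutions of linear recurrences with polynomial coefficients*, J. Symbolic Comput. **14** (1992), 243–264.

[PWZ] M. Petkovšek, H. S. Wilf and D. Zeilberger, *A = B*, A K Peters, 1996.

[WZ] H. S. Wilf and D. Zeilberger, *Rational function certification of multisum/integral/"q" identities*, Bull. Amer. Math. Soc. **27** (1992), 148–153.

[Z] U. Zannier, *Hilbert irreducibility above algebraic groups*, Duke Math. J. **153** (2010), 397–425.
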